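\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathsf L}
\newcommand{\FF}{\mathsf F}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}[1]{\mathopen]#1\mathclose[}

\title[$p$-adic hypergeometric functions]
{$p$-adic hypergeometric functions with parameters in $\Z_p$:
multiple polylogarithms and Dwork's Frobenius structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furusho defined a $p$-adic hypergeometric function by means of $p$-adic
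multiple polylogarithms and proved a Gauss theorem for small rational
parameters. We construct the function on all of $\C_p\setminus\{1\}$, for
every prime, for ${}_nF_{n-1}$ of every rank, and for all parameters in $\Z_p$
subject to a non-Liouville condition. We obtain gamma-product formulas at $1$
and $\infty$, and show that for ${}_2F_1$ this range of parameters is sharp.
We also express the function as an infinite product of Dwork's Frobenius
matrices, which answers Furusho's question on its relation to Dwork's function.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Fix a prime $p$. When Gauss's series ${}_2F_1(\alpha,\beta;\gamma;z)$ is
expanded in $\alpha,\beta,\gamma-1$, its coefficients are sums of multiple
polylogarithms. Furusho \cite{F} continued these coefficients by Coleman
integration and then specialized the parameters, one residue disk at a time.
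His main theorem \cite[Theorem 1]{F} gives a function on $\Q_p\setminus\{1\}$
and evaluates its limit at $1$. It requires $\alpha,\beta,\gamma-1$ to be
rational, divisible by $p$ and non-resonant, and the branch $\varpi=\log p$ to
lie in $\Z_p$. The more general statements in the body of \cite{F} still need
small parameters and rational exponents at $1$ and $\infty$. Near $1$ they also
need a field of ramification index less than $p-1$. Unit parameters are reached
in \cite[Theorem 2]{F}, but not on the disks of $1$ and $\infty$.

We remove these restrictions, and do so in every rank $n\ge2$. Let
$\ba=(a_1,\dots,a_n;b_1,\dots,b_{n-1})$ and $b_n=0$, and put
\[
P(x)=\prod_{i=1}^n(x+a_i),\quad Q(x)=\prod_{i=1}^n(x+b_i),\quad
v=\sum_{i=1}^n(a_i-b_i),\quad \theta=z\frac d{dz}.
\]
The series
\[
f_\ba(z)={}_nF_{n-1}(a_1,\dots,a_n;1+b_1,\dots,1+b_{n-1};z)
=\sum_{m\ge0}\prod_{i=1}^n\frac{(a_i)_m}{(1+b_i)_m}\,z^m
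\]
satisfies
\begin{equation}\label{ode}
Q(\theta)f=zP(\theta)f.
\end{equation}
For $n=2$ we write $\ba=(\alpha,\beta;\gamma-1)$, $\mu=1-\gamma$ and
$\nu=v=\alpha+\beta+1-\gamma$.

A number $\lambda$ is \emph{non-Liouville} if
$\liminf_{m\to\infty}|\lambda\pm m|^{1/m}\ge1$ for both signs. Every algebraic
number is non-Liouville. Let $\mathfrak m=\{z\in\C_p:|z|<1\}$. A \emph{lift} of
the branch $\log^\varpi$ is a homomorphism
$\la\cdot\ra:\C_p^\times\to1+\mathfrak m$ which is the identity on
$1+\mathfrak m$ and satisfies $\log\la z\ra=\log^\varpi z$. Every branch has a
lift, since $1+\mathfrak m$ is divisible and $\log$ maps it onto $\C_p$. The
power $\la z\ra^\lambda$ is defined for all $\lambda\in\Z_p$. Finally, the role
of $\Gamma(1+x)$ is played by the following product of values of Morita's gamma
function:
\[
\Pi(x)=\prod_{k\ge1}\Gamma_p(p^kx)^{-1}\in\Z_p^\times\qquad(x\in\Z_p).
\]

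\begin{thm}\label{main}
Let $p$ be any prime and $\ba\in\Z_p^{2n-1}$. Assume that no $b_j$ is a negative
integer and that $v$, the $b_j$ and the $a_i-a_j$ are non-Liouville. For every
branch $\varpi\in\C_p$ and every lift of it, the formal hypergeometric function
specializes, in the sense of Definition \ref{def}, to a map
\[
F_\ba:\C_p\setminus\{1\}\to\C_p
\]
with the following properties.

(1). $F_\ba$ satisfies \eqref{ode} and is rigid analytic on every open disk
which does not contain $1$.

(2). $F_\ba=f_\ba$ on $|z|<1$.

(3). On $|z-1|=1$ it depends on neither the branch nor the lift.

(4). The limit $\lim_{z\to1}F_\ba(z)$ exists, and
\begin{equation}\label{sing}
\lim_{z\to1}(1-z)\la1-z\ra^{v}P(\theta)F_\ba(z)
=a_1\cdots a_n\,\Pi(v)\prod_{i=1}^n\frac{\Pi(b_i)}{\Pi(a_i)}.
\end{equation}
For $n=2$ the Gauss theorem holds:
\begin{equation}\label{gauss}
\lim_{z\to1}F_\ba(z)=\frac{\Pi(\mu+\alpha)\Pi(\mu+\beta)}{\Pi(\mu)\Pi(\nu)}.
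\end{equation}
If $v\notin\Z$, these limits are taken in $\C_p$ without restriction. If
$v\in\Z$, they are taken in any subfield of finite ramification index.

(5). If $a_i-a_j\notin\Z$ for $i\ne j$, then on $|z|>1$
\[
F_\ba(z)=\sum_{k=1}^nC_k\la z\ra^{-a_k}\sum_{m\ge0}\prod_{i=1}^n
\frac{(a_k-b_i)_m}{(1+a_k-a_i)_m}\,z^{-m},
\]
where
\[
C_k=\prod_{i\ne k}\frac{a_i}{a_i-a_k}\cdot
\prod_{i=1}^n\frac{\Pi(a_i-a_k)\Pi(b_i)}{\Pi(b_i-a_k)\Pi(a_i)}.
\]
\end{thm}

In the range of \cite[Theorem 1]{F} we recover Furusho's function (Remark
\ref{agree}). The product printed in part (4) of that theorem should be
inverted (Remark \ref{slip}). For $n\ge3$ we obtain $\lim_{z\to1}F_\ba$ as the
limit of a matrix product, not in closed form.

For $n=2$ the hypotheses are sharp in the sense of Proposition \ref{sharp}: the
local expansions fail to converge on their disks when the parameters leave
$\Z_p$ or an exponent difference is Liouville. One caveat concerns resonance.
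If $v$ (resp.\ some $a_i-a_j$) is a nonzero integer, then the definition on the
disk of $1$ (resp.\ $\infty$) involves normalizing finitely many constants of
integration. Theorem \ref{main} holds for every normalization, and Remark
\ref{pole} explains why one is needed. With this proviso, the Legendre case
$(\alpha,\beta,\gamma)=(\frac12,\frac12,1)$ is covered for odd $p$.

Our second theorem concerns the relation with Dwork's theory, which was left
open in \cite{F}. Write $\vec f=(f,\theta f,\dots,\theta^{n-1}f)^T$, and let
$e_1,\dots,e_n$ be the standard column vectors. Dwork's Frobenius structure is
an invertible matrix $A_\ba(z)$, analytic on $|z-1|\ge1$, with
$\vec f_{p\ba}(z)=A_\ba(z)\vec f_\ba(z^p)$. We construct it in \S\ref{sec:frob}.

\begin{thm}\label{dwork}
For every $\ba\in\Z_p^{2n-1}$, with no further condition, $F_\ba$ is defined on
$\Omega=\{z:|z|=|z-1|=1\}$, and the following hold.

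(1). $\vec F_{p\ba}(z)=A_\ba(z)\vec F_\ba(z^p)$ on $\Omega$. If $\xi\neq1$ is a
root of unity of order prime to $p$, and $\xi^{1/p^k}$ denotes its $p^k$-th
root of order prime to $p$, then
\[
\vec F_\ba(\xi)=\lim_{N\to\infty}A_\ba(\xi^{1/p})^{-1}
A_{p\ba}(\xi^{1/p^2})^{-1}\cdots A_{p^{N-1}\ba}(\xi^{1/p^N})^{-1}e_1.
\]

(2). Let $n=2$, $\gamma=1$ and
$\alpha,\beta\in(\Q\cap\Z_p)\setminus\Z_{\le0}$. Let $\mathcal D_{p\ba}$ and
$\eta_\ba$ be Dwork's continuations \cite{Dw1} of $f_{p\ba}(z)/f_\ba(z^p)$ and
$\theta f_\ba/f_\ba$, and put $W_\ba=\eta_\ba F_\ba-\theta F_\ba$. On the part
of $\Omega$ where Dwork's functions are defined,
\[
\mathcal D_{p\ba}(z)\,W_{p\ba}(z)
=p\left(\frac{1-z^p}{(1-z)^p}\right)^{\alpha+\beta}W_\ba(z^p).
\]
\end{thm}

So the two theories use the same Frobenius structure in opposite directions.
Dwork iterates a map which divides the parameters by $p$ up to an integer
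shift, whereas Furusho's function arises by iterating $\ba\mapsto p\ba$. The
resulting solutions are in general different (Example \ref{leg}).

The argument has four steps.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item A dense set of parameters with only rational solutions gives bounds
uniform in $\ba$, and hence convergence of the local expansions
(\S\ref{sec:conv}).
\item These bounds give Frobenius matrices for all $\ba\in\Z_p^{2n-1}$,
including one at $z=1$ (\S\S\ref{sec:frob}--\ref{sec:frob1}).
\item The constants of Coleman's continuation satisfy a contracting Frobenius
equation, which we solve (\S\ref{sec:const}).
\item The theorems are read off disk by disk
(\S\S\ref{sec:0}--\ref{sec:1}).
\end{enumerate}

The Frobenius structure itself is not new. Its existence, its analytic
dependence on the parameters, and the appearance of $\Gamma_p$ at the singular
points are due to Dwork \cite{Dw2,Dw3}; see also Baldassarri--Cailotto
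\cite{BC}, Kedlaya \cite{K2} and Asakura--Hagihara \cite{AH}. Miyatani
\cite{Mi} treats hypergeometric $\mathcal D$-modules with non-Liouville
parameters. We give a direct construction because we need uniformity in $\ba$,
including for $p=2$ and for reducible equations. The factors of \eqref{gauss}
have the shape of the Koblitz--Diamond formula for Dwork's function (see
\cite{BC}). Iterating Frobenius to reach Coleman's values is familiar in the
unipotent setting \cite{Bes,J}. For odd $p$, convergence of the constants in
step (iii) also follows from Chatzistamatiou's bounds \cite{Ch}, as in
\cite{F}. Our proofs of the theorems use neither those bounds nor the double
shuffle relations.

\section{Complex case}

This section collects the algebraic facts about \eqref{ode} that are used later.

\subsection{Hypergeometric system and KZ equation}\label{sec:sys}
Let $X$ be the companion matrix of $Q$, with ones on the superdiagonal. Let
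$\ell=\ell_\ba$ be the row vector of the coefficients of $1,x,\dots,x^{n-1}$ in
$P-Q$, and put $Y=e_n\ell$. With $t=z/(1-z)$, equation \eqref{ode} becomes
\begin{equation}\label{sys}
\theta\vec f=(X+tY)\vec f.
\end{equation}
This is the KZ equation $dG/dz=(\mathsf x_0/z+\mathsf x_1/(z-1))G$ at
$(\mathsf x_0,\mathsf x_1)=(X,-Y)$; compare \cite{Oi,PS}. The matrix $X-Y$ is
the companion matrix of $P$, and
\[
Xe_1=0,\qquad e_1^TY=0,\qquad \ell e_1=a_1\cdots a_n,\qquad \ell e_n=v.
\]
The $(i,j)$-entry of a word of length $k$ in $X,Y$ is homogeneous of degree
$k+i-j$ in $\ba$. The Wronskian of \eqref{sys} is $z^{-\sum b_j}(1-z)^{-v}$.

For polynomials $h(x)$ define matrices $M[h]$, linearly in $h$, by $M[1]=I$ and
$M[xh]=\theta M[h]+M[h](X+tY)$. Then $h(\theta)\vec f=M[h]\vec f$ for every
solution. Since $\theta t=t(1+t)$, the entries of $M[x^k]$ lie in $\Z[\ba,t]$
and have degree at most $k$ in $t$ and at most $k+n-1$ in $\ba$. Moreover
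\begin{equation}\label{ends}
M[h]\big|_{t=0}=h(X),\qquad M[h]\big|_{t=-1}=h(X-Y).
\end{equation}
Put $M_k=M[\binom xk]$, so that $z^k\vec f^{\,(k)}/k!=M_k\vec f$.

\subsection{Rational solutions}

\begin{lem}\label{rat}
Let $a_i>b_i$ be integers for $1\le i\le n$.

(1). If $|b_i-b_j|_\infty\ge\max_k(a_k-b_k)$ for all $i\neq j$, then
\eqref{ode} has $n$ linearly independent solutions in $\Q(z)$.

(2). If all $b_i\ge0$, then $f_\ba$ is rational, its only pole is $z=1$, and
\[
(1-z)^v\vec f_\ba\,\big|_{z=1}=K(\ba)e_n,\qquad
K(\ba)=\frac{a_1\cdots a_n}{v}\;v!\prod_{i=1}^n\frac{b_i!}{a_i!}.
\]
Each of these two sets of parameters is dense in $\Z_p^{2n-1}$.
\end{lem}

\begin{proof}
The polynomial $c(x)=\prod_i(x+b_i+1)_{a_i-b_i-1}$ is monic of degree $v-n$ and
satisfies $Q(x+1)c(x+1)=P(x)c(x)$. As $Q(-b_j)=0$, the rational function
$\sum_{m\ge-b_j}c(m)z^m$ is a solution. In case (1) we have $c(-b_j)\ne0$ for
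all $j$, so these solutions have distinct orders at $0$. In case (2),
$f_\ba=\sum_{m\ge0}c(m)z^m/c(0)$, and $\sum_m m^dz^m$ has leading term
$d!\,(1-z)^{-d-1}$ at $z=1$. For density, first approximate the differences
$a_i-b_i$ by positive integers, and then approximate $b_1,\dots,b_{n-1}$ by
large integers which are far apart.
\end{proof}

\section{$p$-adic case}

We now define $F_\ba$ and prove the two theorems. Put $\PP=\Z_p^{2n-1}$ and
$q=\gcd(p,2)$. A star indicates that $\ba$ is replaced by $p\ba$, as in $P^*$
and $Y^*$. The residue disk of a point $\xi$ is written $\res\xi$.

\subsection{Review of the tools}
We use five known results.

\smallskip\noindent
(a) \emph{Coleman functions} (\cite{Col,Bes}; see \cite[\S2.1]{F}). The Coleman
functions on $\mathbb P^1\setminus\{0,1,\infty\}$ form a ring which contains the
overconvergent functions and is stable under $z\mapsto z^p$. On the disks of
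$0,1,\infty$ they are regarded as germs on annuli at the boundary. A Coleman
function which vanishes on one residue disk is zero. The KZ equation has a
fundamental solution $G(\mathsf x_0,\mathsf x_1)$ with Coleman coefficients,
equal to $(1+O(z))z^{\mathsf x_0}$ on $\res0$ \cite{F04}. On each singular disk,
with local parameter $s$, its coefficients are polynomials in $\log^\varpi s$
over the ring of analytic functions on the whole disk.

\smallskip\noindent
(b) \emph{Morita's gamma function} (\cite[Chapter 7]{R},
\cite[\S\S11.5--11.6]{Coh}). For integers $m\ge0$ we have
$\Gamma_p(pm)=(-1)^{pm}(pm)!/(p^mm!)$. For $x\in\Z_p$,
\[
\log\Gamma_p(px)=\Lambda(x):=\lambda_0px-\sum_{m\ge1}
\frac{\lambda_m(px)^{2m+1}}{2m(2m+1)},
\]
where $\lambda_0\in\Z_p$ and $\lambda_m\in p^{-1}\Z_p$. Hence
$\Lambda\in p\Z_p[[x]]$, and it converges on $|x|<p$.

\smallskip\noindent
(c) \emph{Amice's theorem} \cite{Am}. Let $\LA$ be the Banach space of functions
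on $\Z_p$ given by a convergent power series on each coset of $q\Z_p$. The
functions $\lfloor k/q\rfloor!\binom xk$ are an orthonormal basis of $\LA$. Note
that $|\lfloor k/q\rfloor!|=p^{-k/(q(p-1))+O(\log k)}$ and
$|\lfloor k/q\rfloor!|\ge p^{-k/2}$.

\smallskip\noindent
(d) \emph{The Dwork--Robba bound} (\cite{DR}, \cite[Chapter IV]{DGS}). Let
$y_1,\dots,y_n\in\Q_p(z)$ be linearly independent, and define $r_{k,j}$ by
$y_i^{(k)}/k!=\sum_{j<n}r_{k,j}y_i^{(j)}$ for all $i$. The Gauss norm of
$r_{k,j}$ is at most $C(k+1)^{n-1}$, where $C$ depends only on $n$ and $p$.

\smallskip\noindent
(e) \emph{Christol's transfer theorem}, combined with shearing (\cite{Chr},
\cite[Chapter VI]{DGS}, \cite[Chapter 13]{K1}). Let $N(s)$ be a matrix of
rational functions with no pole in $|s|<1$. Suppose that $s\,dy/ds=Ny$ has
generic radius of convergence $1$ on $|s|=1$, and that the eigenvalues of $N(0)$
lie in $\Z_p$ and have non-Liouville differences. Then $s\,dU/ds=NU-UR'$ for
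some constant matrix $R'$ and some $U\in\mathrm{GL}_n(\mathcal O[1/s])$, where
$\mathcal O$ is the ring of analytic functions on $|s|<1$.

\subsection{Formal version and its specialization}
Regard $\ba$ as a tuple of variables. By the homogeneity noted in
\S\ref{sec:sys},
\[
\vec\FF_\ba(z)=G(X,-Y)(z)\,e_1
\]
is a vector of formal power series in $\ba$ with Coleman coefficients. We call
its first entry the \emph{formal hypergeometric function}. Since $Xe_1=0$, the
restriction of $\vec\FF_\ba$ to $\res0$ is the power series solution of
\eqref{sys} with constant term $e_1$, that is, the expansion of $\vec f_\ba$. By
(a), for $n=2$ this is the formal function of \cite{F}.

Let $S$ consist of $\infty$ and the roots of unity of order prime to $p$. The
map $\xi\mapsto\xi^p$ permutes $S$ with finite orbits. For $\xi\in S$ define a
local parameter $s$ and a matrix $R_\xi$ by
\[
(s,R_\xi)=\begin{cases}(1-z,\,-Y)&\xi=1,\\ (1/z,\,Y-X)&\xi=\infty,\\
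(z-\xi,\,0)&\text{otherwise.}\end{cases}
\]
Then \eqref{sys} reads $s\,d\vec f/ds=N(s)\vec f$ with $N=\sum_{k\ge0}N_ks^k$
and $N_0=R_\xi$. The eigenvalues of $R_1$ are $0$ and $-v$, and those of
$R_\infty$ are the $a_i$. A formal fundamental solution is $H_\xi s^{R_\xi}$,
where $H_\xi=I+\sum_{m\ge1}h_ms^m$, the $h_m$ are polynomial in a variable $\LL$
standing for $\log s$, and, with $h_0=I$,
\[
(m+\partial_\LL-\operatorname{ad}R_\xi)h_m=\sum_{k=1}^mN_kh_{m-k}.
\]
Call $\ba$ \emph{resonant} at $\xi$ if two eigenvalues of $R_\xi$ differ by a
nonzero integer. Away from resonance, in particular at $\ba=0$, the $h_m$ are
unique, free of $\LL$, and rational in $\ba$. At a resonant $\ba$ the recursion
is still solvable. We then normalize $h_m|_{\LL=0}$ to have zero component in
the generalized eigenspace of $\operatorname{ad}R_\xi$ for the eigenvalue $m$.
Any other choice would serve equally well below.

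On $\res\xi$ we can therefore write
\begin{equation}\label{local}
\vec\FF_\ba=H_\xi\exp(R_\xi\log^\varpi s)\,\phi_\xi(\ba),\qquad
\phi_\xi\in\C_p[[\ba]]^n.
\end{equation}
Here $\phi_\xi$ is the coefficient of $s^0(\log s)^0$ in $\vec\FF_\ba$. If some
$a_i$ is set to $0$, then $\vec\FF_\ba=e_1$ on $\res0$, and hence everywhere by
(a). Thus
\begin{equation}\label{jet}
\phi_\xi\equiv e_1\pmod{a_1\cdots a_n}.
\end{equation}
Proposition \ref{const} will show that $\phi_\xi$ converges on $q\PP$, which is
all of $\PP$ for odd $p$. For $p=2$ it has a unique extension to $\PP$ which
preserves its Frobenius equation. So $\phi_\xi(\ba)$ has a meaning for every
$\ba\in\PP$.

\begin{defn}\label{def}
Let $\ba\in\PP$. Put $F_\ba=f_\ba$ on $\res0$. On $\res\xi$, punctured if
$\xi\in\{1,\infty\}$, let $F_\ba$ be the first entry of
\begin{equation}\label{spec}
H_\xi\big|_{\LL=\log^\varpi s}\ \la s\ra^{R_\xi}\,\phi_\xi(\ba),
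\end{equation}
provided that the series converge. Here $\la s\ra^R$ acts as
$\la s\ra^\lambda\exp((R-\lambda)\log^\varpi s)$ on the generalized eigenspace
of $R$ for the eigenvalue $\lambda\in\Z_p$.
\end{defn}

\begin{rem}\label{agree}
The specialization in \cite{F} likewise evaluates the rational coefficients in
\eqref{local} and sums the constants. Let $p$ be odd and $\varpi\in\Z_p$, and
choose the lift so that $\la p\ra^p=\exp(p\varpi)$. Then
$\la s\ra^\lambda=\exp(\lambda\log^\varpi s)$ for $s\in\Q_p^\times$ and
$\lambda\in p\Z_p$. Hence $F_\ba$ restricts to the function of
\cite[Theorem 1]{F}.
\end{rem}

\subsection{Convergence of the local expansions}\label{sec:conv}

\begin{lem}\label{bound}
There is a constant $C$ with the following properties.

(1). For all $\ba\in\PP$, the coefficients of $M_k$ as a polynomial in $t$ are
bounded by $C(k+1)^{n-1}$.

(2). The coefficients of $M_k$ as a polynomial in $\ba/q$ and $t$ are bounded by
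$C(k+1)^{n-1}p^{k/2}$.

(3). For $\ba\in\PP$, every solution of \eqref{sys} at a point $z_0\ne0,1$
converges on $|z-z_0|<\min(|z_0|,|1-z_0|)$.
\end{lem}

\begin{proof}
The Gauss norms in $z$ and in $t$ agree, and $z^j(d/dz)^j$ is an integral
polynomial in $\theta$. So for $\ba$ as in Lemma \ref{rat}(1), the bound (1) for
the first row of $M_k$ follows from (d). Row $i+1$ of $M_k$ is the first row of
$M[x^i\binom xk]$, and $x^i\binom xk$ is an integral combination of the
$\binom x{k'}$ with $k'\le k+i$. This gives (1) on a dense set, and hence on
$\PP$.

By (1), $M_k$ is a combination of products of binomial polynomials in the
coordinates of $\ba$, of total degree at most $k+n-1$, with coefficients bounded
by $C(k+1)^{n-1}$. By (c), the Gauss norm of $\binom{qy}j$ is at most $p^{j/2}$.
This gives (2) after enlarging $C$. Finally, (3) follows from (1) and Taylor's
formula
\begin{equation}\label{taylor}
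\vec f(z)=\sum_{k\ge0}(z/z_0-1)^kM_k(z_0)\vec f(z_0),
\end{equation}
because $M_k$ has degree at most $k$ in $t$.
\end{proof}

\begin{lem}\label{H}
Let $\ba\in\PP$ and $\xi\in S$, and suppose that the differences of the
eigenvalues of $R_\xi$ are non-Liouville. Then $H_\xi$ has entries in
$\mathcal O[\LL]$. For any constant vector in place of $\phi_\xi(\ba)$, the
expression \eqref{spec} solves \eqref{sys} and is analytic on every open disk in
$\res\xi\setminus\{1,\infty\}$.
\end{lem}

\begin{proof}
For $\xi\ne1,\infty$ use Lemma \ref{bound}(3). For $\xi\in\{1,\infty\}$, Lemma
\ref{bound}(1) shows that the generic radius is $1$, so (e) applies. Write
$U^{-1}H_\xi=\sum_mZ_m(\LL)s^m$. Then
$(m+\partial_\LL)Z_m=R'Z_m-Z_mR_\xi$. If $Z_m\neq0$, its leading coefficient in
$\LL$ is an eigenvector of $Z\mapsto R'Z-ZR_\xi$ with eigenvalue $m$. So only
finitely many $Z_m$ are nonzero, and $H_\xi$ has entries in
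$\mathcal O[1/s][\LL]$. It has no negative powers of $s$, which proves the first
claim.

An open disk in the punctured residue disk lies in some disk $|s-s_0|<|s_0|$.
There $\la s\ra=\la s_0\ra s/s_0$. Hence $\log^\varpi s$ and $\la s\ra^{R_\xi}$
are analytic, and $s\frac d{ds}\la s\ra^{R_\xi}=R_\xi\la s\ra^{R_\xi}$.
\end{proof}

\subsection{Frobenius matrix}\label{sec:frob}
For $x,y\in\Z_p$ put
\[
E(x,y)=\frac{\Gamma_p(px+py)}{\Gamma_p(px)\Gamma_p(py)}.
\]

\begin{lem}\label{E}
There is $\rho\in(1,p)$ such that, on $\Z_p\times q\Z_p$, the functions
$E^{\pm1}$ are given by power series converging for $|x|\le\rho$, $|y|\le|q|$.
The maps $y\mapsto E(\cdot,y)^{\pm1}$ are continuous from $\Z_p$ to $\LA$.
\end{lem}

\begin{proof}
For $y\in q\Z_p$ we have $E\equiv1\bmod pq$. This is Wilson's theorem for odd
$p$, and follows from $\Gamma_2(x+4)\equiv-\Gamma_2(x)\bmod4$ for $p=2$. Hence
$E=\exp(\Lambda(x+y)-\Lambda(x)-\Lambda(y))$. The exponent is divisible by $py$
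in $\Z_p[[x,y]]$. So its norm on $|x|\le1$, $|y|\le|q|$ is at most
$|pq|<p^{-1/(p-1)}$, and the strict inequality persists on $|x|\le\rho$ for some
$\rho>1$. The last assertion follows from the identity
$E(x_0+x,y)=E(x_0,y)E(x_0+y,x)/E(x_0,x)$, applied with $x\in q\Z_p$.
\end{proof}

For $\ba\in\PP$ and $0\le r<p$ define elements of $\LA$ by
\[
g(x)=\prod_{i=1}^n\frac{E(x,a_i)}{E(x,b_i)},\qquad
g_r(x)=g(x)\prod_{j=0}^{r-1}\frac{P^*(px+j)}{Q^*(px+j+1)}.
\]
The denominators are units for $|x|<p$. We have $g(0)=1$ and, by (b),
\begin{equation}\label{grec}
g(x+1)=g(x)\prod_{j=1}^{p-1}\frac{P^*(px+j)}{Q^*(px+j)}.
\end{equation}
Also $P^*(px)=p^nP(x)$ and $Q^*(px)=p^nQ(x)$. In particular $g_r\in P\cdot\LA$
for $r\ge1$.

Fix $\tau>1$ with $\tau^p<\min(\rho,p^{1/(q(p-1))})$, so that $\tau^p<p^{1/2}$.
Put
\[
V=\{|t|\le\tau\}=\{|z-1|\ge1/\tau\}\cup\{\infty\},\qquad
u=\frac{1-z^p}{(1-z)^p}=(1+t)^p-t^p.
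\]
On $V$ we have $|u-1|<1$ and $t(z^p)=t^p/u$. By (c) and Lemma \ref{bound}(1),
the formula $M[\sum c_k\binom xk]=\sum c_kM_k$ extends $M$ to a continuous
linear map from $\LA$ to analytic matrices on $|t|\le\tau^p$. The convergence is
uniform in $\ba\in\PP$. By continuity \eqref{ends} remains true, with $h(X)$ and
$h(X-Y)$ defined by Hermite interpolation at the eigenvalues. Define $A=A_\ba$
by
\[
e_{i+1}^TA(z)=\sum_{r=0}^{p-1}z^r\,e_1^TM[(px+r)^ig_r](z^p)\qquad(0\le i<n).
\]
Call a map from $\PP$ to a Banach space \emph{regular} if it is continuous and
is given on $q\PP$ by a power series in $\ba/q$ whose coefficients tend to $0$.
Put
\[
\Delta=\operatorname{diag}(1,p,\dots,p^{n-1}),\qquad
D(\ba)=p^{n(n-1)/2}\prod_{j=1}^ng(-b_j).
\]

\begin{prop}\label{A}
$A_\ba$ is a regular family of analytic matrices on $V$, and the following hold.

(1). $A(0)=\Delta g(X)$ and $A(\infty)=\Delta g(X-Y)$. For $\ba=0$ we have
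$A=\Delta$.

(2). If $\vec f$ solves \eqref{sys}, then $A(z)\vec f(z^p)$ solves the system for
$p\ba$. If no $b_j$ is a negative integer, then
$\vec f_{p\ba}(z)=A(z)\vec f_\ba(z^p)$ in $\Q_p[[z]]^n$.

(3). $\det A=D(\ba)u^v$. In particular $A$ is invertible on $V$.
\end{prop}

\begin{proof}
Each $M[(px+r)^ig_r]$ is continuous in $\ba$ by Lemma \ref{E}. On $q\PP$, expand
$(px+r)^ig_r=\sum_k\gamma_kx^k$. The $\gamma_k$ are power series in $\ba/q$ of
Gauss norm $O(\rho^{-k})$. Since $M[x^k]$ is integral of degree at most $k$ in
$t$, the sum $\sum\gamma_kM[x^k]$ converges for $|t|\le\tau^p$ as a power series
in $\ba/q$. So these matrices are regular.

For $r\ge1$ they are divisible by $1+t$, by \eqref{ends} and $P(X-Y)=0$. The
function $z^r(1+t(z^p))=t^r(1+t)^{p-r}/u$ is analytic on $V$ and vanishes at $0$
and $\infty$. This proves the first assertion, and shows that only $r=0$
contributes to $A(0)$ and $A(\infty)$. For $\ba=0$ we have $g=1$, $M[h]=h(X)$
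and $X^n=0$, so the terms with $r\ge1$ vanish. This proves (1).

Let $Q(\lambda)=0$, and let $c$ be a function on $\lambda+\Z_{\ge0}$ with
$Q(x+1)c(x+1)=P(x)c(x)$. Then $f=\sum c(x)z^x$ is a formal solution. Define
$c^*$ on $p\lambda+\Z_{\ge0}$ by $c^*(px+r)=g_r(x)c(x)$. We claim that
\[
Q^*(y+1)c^*(y+1)=P^*(y)c^*(y)\qquad(y=px+r).
\]
For $r<p-1$ this is the definition of $g_r$. For $r=p-1$ the left side is
$p^nP(x)c(x)g(x+1)$, which equals the right side by \eqref{grec}. So
$f^*=\sum c^*(y)z^y$ is a solution for $p\ba$.

The identity $\sum h(x)c(x)z^x=e_1^TM[h]\vec f$ holds for polynomials $h$.
Passing to the limit in each coefficient, it holds for all $h\in\LA$. Hence
$\vec f^{\,*}(z)=A(z)\vec f(z^p)$. Taking $\lambda=0$ gives the second claim of
(2). If the $b_j$ are distinct modulo $\Z$, the choices $\lambda=-b_j$ give a
fundamental system, so
\[
\theta A=(X^*+tY^*)A-pA\,(X+t(z^p)Y).
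\]
By continuity this holds for all $\ba$, which proves (2). It follows that
$\theta\det A=pv(t-t(z^p))\det A$. The function $u^v$ satisfies the same
equation, and $\det A(0)=D(\ba)$. This proves (3).
\end{proof}

\subsection{Frobenius matrix at $z=1$}\label{sec:frob1}
To enter the disk $\res1$ we change the lift of Frobenius. Put $s=1-z$,
$w=1-s^p$ and $\varepsilon=z^p/w-1$. On the annulus
$\mathcal C=\{1/\tau\le|s|<1\}$ we have $|\varepsilon|\le1/p$ and
$|t(w)|\le\tau^p<p^{1/2}$. By Lemma \ref{bound},
\[
T=\sum_{k\ge0}\varepsilon^kM_k(w),\qquad A'=AT
\]
are regular families of bounded analytic matrices on $\mathcal C$. In particular
their Laurent coefficients in $s$ are regular functions of $\ba$. By
\eqref{taylor}, $\vec f(z^p)=T\vec f(w)$ for every solution $\vec f$ on the disk
of radius $|s|^p$ about $w$.

\begin{prop}\label{B}
For every $\ba\in\PP$ the matrix $A'$ extends analytically to $|s|<1$. Its value
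$B_1(\ba)$ at $s=0$ is regular in $\ba$ and satisfies
\[
B_1(0)=\Delta,\quad \det B_1(\ba)=D(\ba),\quad B_1(\ba)e_n=\kappa e_n,\quad
\ell_{p\ba}B_1(\ba)=p\kappa\,\ell_\ba,
\]
where
\[
\kappa=\kappa(\ba)=p^{n-1}\Gamma_p(pv)\prod_{i=1}^n
\frac{\Gamma_p(pb_i)}{\Gamma_p(pa_i)}.
\]
\end{prop}

\begin{proof}
The matrix $A'$ carries $\vec f(w)$ to a solution for $p\ba$. Thus, with $N$ the
matrix of the system at $\xi=1$,
\begin{equation}\label{hor}
s\,dA'/ds=N^*(s)A'-pA'N(s^p).
\end{equation}
Suppose first that $v\in\Q\setminus\Z$, so that also $pv\notin\Z$. Then $H_1$
and $H_1^*$ are free of $\LL$, and analytic on $|s|<1$ by Lemma \ref{H}. They
are invertible there, since the Wronskian gives
$\det H_1=(1-s)^{-\sum b_j}$. The Laurent series
$Z=H_1^*(s)^{-1}A'H_1(s^p)$ satisfies $s\,dZ/ds=-Y^*Z+pZY$. The operator on the
right has eigenvalues $0$ and $\pm pv$, so $Z$ is constant. Hence $A'$ has no
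negative powers of $s$. Such $\ba$ are dense, so the same is true for all $\ba$.

For $\ba=0$ we have $T=\sum\varepsilon^k\binom Xk$, and $\varepsilon$ vanishes
at $s=0$. So $B_1(0)=\Delta$. The Wronskian gives
$\det T=(z^p/w)^{-\sum b_j}u^{-v}$. So
$\det A'=D(\ba)(z^p/w)^{-\sum b_j}$, and $\det B_1=D$.

Next let $\ba$ be as in Lemma \ref{rat}(2). The identity
$\vec f_{p\ba}(z)=A(z)\vec f_\ba(z^p)$ holds on all of $V$, since $f_\ba$ and
$f_{p\ba}$ are rational with their only pole at $1$. Therefore
$\vec f_{p\ba}(z)=A'\vec f_\ba(1-s^p)$ on $\mathcal C$, and hence on $0<|s|<1$.
Multiplying by $s^{pv}$ and setting $s=0$ gives
$K(p\ba)e_n=K(\ba)B_1e_n$. By (b), $K(p\ba)/K(\ba)=\kappa$; the signs and the
powers $p^m$ cancel because $v+\sum b_i=\sum a_i$. By density
$B_1e_n=\kappa e_n$ for all $\ba$.

Finally, \eqref{hor} at $s=0$ reads $Y^*B_1=pB_1Y$, that is,
$e_n\ell_{p\ba}B_1=p\kappa\,e_n\ell_\ba$.
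\end{proof}

\subsection{Constants of the Coleman continuation}\label{sec:const}
For $\xi\in S\setminus\{1\}$ put $B_\xi(\ba)=A_\ba(\xi)$. For every $\xi\in S$
the family $B_\xi$ is regular and $B_\xi(0)=\Delta$. The inverse of $\det B_\xi$
is also regular, by Lemma \ref{E} and the congruence
$u(\xi)^q\equiv1\bmod pq$ for $\xi\neq1$. So $B_\xi^{-1}$ is regular.

\begin{prop}\label{const}
The series $\phi_\xi$ $(\xi\in S)$ converge on $q\PP$. They extend uniquely to
functions on $\PP$ such that
\begin{equation}\label{fe}
\phi_\xi(p\ba)=B_\xi(\ba)\,\phi_{\xi^p}(\ba).
\end{equation}
With $\xi_k=\xi^{1/p^k}\in S$, we have for all $\ba\in\PP$
\begin{equation}\label{prod}
\phi_\xi(\ba)=\lim_{N\to\infty}B_{\xi_1}(\ba)^{-1}B_{\xi_2}(p\ba)^{-1}\cdots
B_{\xi_N}(p^{N-1}\ba)^{-1}e_1.
\end{equation}
In particular $\phi_\xi$ is independent of $\varpi$.
\end{prop}

\begin{proof}
We first prove \eqref{fe} for formal power series. The Taylor coefficients of
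$A$ at $\ba=0$ are analytic on $V$, hence overconvergent. So
$\vec\FF_{p\ba}(z)-A(z)\vec\FF_\ba(z^p)$ has Coleman coefficients. It vanishes
on $\res0$ by Proposition \ref{A}(2), and therefore everywhere by (a). Taking
constant terms on $\res\xi$ gives \eqref{fe} for $\xi\neq1$.

Near the boundary of $\res1$, each coefficient of $\vec\FF_\ba$ is analytic on
the disk of radius $|s|^p$ about $w$, and this disk contains $z^p$. Taylor's
formula gives $\vec\FF_\ba(z^p)=T\vec\FF_\ba(w)$, so
$\vec\FF_{p\ba}(z)=A'\vec\FF_\ba(1-s^p)$. By Proposition \ref{B}, the
coefficients of both sides lie in $\mathcal O[\log^\varpi s]$. Their constant
terms give \eqref{fe} for $\xi=1$.

Now collect the $\phi_\xi$ in one orbit of $\xi\mapsto\xi^p$ into a vector
$\phi$. Then $\phi=\Psi\phi$, where
$(\Psi\phi)(\ba)=\mathcal M(\ba)\phi(p\ba)$ and $\mathcal M$ is a matrix over
the Tate algebra $\mathcal T$ in the variables $\ba/q$. Choose $d$ with
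$p^{-d}\|\mathcal M\|<1$. Write $\phi=\phi'+\phi''$, where $\phi'$ is a
polynomial and $\phi''$ has order at least $d$. Then
\[
(1-\Psi)\phi''=(\Psi-1)\phi',
\]
and the right side is a vector over $\mathcal T$ of order at least $d$. On such
vectors $\Psi$ is a contraction, so this equation has a solution over
$\mathcal T$ of order at least $d$. The operator $1-\Psi$ is injective on formal
series of order at least $d$, because $1-p^e\mathcal M(0)$ is invertible for
$e\ge d$. Hence $\phi$ has entries in $\mathcal T$, and \eqref{fe} holds on
$q\PP$. For $p=2$, equation \eqref{fe} then defines $\phi_{\xi^2}$ on $\PP$
from $\phi_\xi$ on $2\PP$.

By \eqref{fe}, the vector $\phi_\xi(\ba)$ is the $N$-fold product in
\eqref{prod} applied to $\phi_{\xi_N}(p^N\ba)$. The factors tend to
$\Delta^{-1}$, so the product has norm $O(p^{N(n-1)})$. By \eqref{jet},
$\phi_{\xi_N}(p^N\ba)-e_1$ has norm $O(p^{-Nn})$. This proves \eqref{prod}.
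\end{proof}

\subsection{Local behavior around $z=0$}\label{sec:0}
Let $b\in\Z_p$ be other than a negative integer. For $m\ge1$,
\begin{equation}\label{poch}
\min_{1\le k\le m}|b+k|\le\left|\frac{(1+b)_m}{m!}\right|\le\min(1,m|b+m|).
\end{equation}
The lower bound follows from
$m!/(1+b)_m=\sum_{k=1}^m(-1)^{k-1}k\binom mk/(b+k)$. The upper bound follows
from $\binom{b+m}m=\frac{b+m}m\binom{b+m-1}{m-1}$. Since $(a_i)_m/m!\in\Z_p$, the
series $f_\ba$ converges on $|z|<1$ when the $b_j$ are non-Liouville. Together
with Lemma \ref{H} and Proposition \ref{const}, this proves parts (1)--(3) of
Theorem \ref{main}.

\subsection{Local behavior on $\Omega$ and Dwork's function}

\begin{proof}[Proof of Theorem \ref{dwork}]
For $\xi\ne1,\infty$ we have $R_\xi=0$, so Lemma \ref{H} applies to every
$\ba\in\PP$. Thus $\vec F_\ba$ is the solution on $\res\xi$ with value
$\phi_\xi(\ba)$ at $\xi$. By Proposition \ref{A}(2), both $\vec F_{p\ba}(z)$ and
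$A_\ba(z)\vec F_\ba(z^p)$ are analytic solutions on $\res\xi$. They agree at
$\xi$ by \eqref{fe}, so they are equal. The limit formula is \eqref{prod}. This
proves (1).

In the situation of (2), Dwork \cite{Dw1} showed that $\mathcal D_{p\ba}$,
$\eta_\ba$ and $\eta_{p\ba}$ are analytic on the closed unit disk with finitely
many residue disks, not including $\res0$, removed. Divide the identity in
Proposition \ref{A}(2) by $f_\ba(z^p)$ and continue it analytically. This gives
\[
\mathcal D_{p\ba}(z)\begin{pmatrix}1\\ \eta_{p\ba}(z)\end{pmatrix}
=A_\ba(z)\begin{pmatrix}1\\ \eta_\ba(z^p)\end{pmatrix}.
\]
Form the determinant of this relation and the one in (1). Since $b_1=b_2=0$, we
have $\det A_\ba=pu^{\alpha+\beta}$, and (2) follows.
\end{proof}

\begin{eg}\label{leg}
Let $p$ be odd and $(\alpha,\beta,\gamma)=(\frac12,\frac12,1)$. The $p$-adic
multiple polylogarithms at $\xi\in S\setminus\{1,\infty\}$ are divisible by $p$
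and tend to $0$ with the weight (\cite{Ch}; see \cite[\S2.4]{F}). So
$\vec F_\ba(\xi)\equiv e_1\bmod p$. On the other hand
$\eta_\ba\equiv\theta h/h\bmod p$, where $h$ is the Hasse polynomial, of degree
$(p-1)/2$. Hence $W_\ba(\xi)$ is a unit for all but finitely many $\xi$. On those
disks, $F_\ba$ and Dwork's unit root solution, defined by
$\theta f=\eta_\ba f$, form a basis of solutions.
\end{eg}

\subsection{Local behavior around $z=\infty$}
We prove Theorem \ref{main}(5). Put $\omega(x)=(1,x,\dots,x^{n-1})^T$. Then
$(X-Y)\omega(-a_k)=-a_k\omega(-a_k)$, so Proposition \ref{A}(1) gives
\[
B_\infty(\ba)\,\omega(-a_k)=g(-a_k)\,\omega(-pa_k).
\]
By Lagrange interpolation, for every $N\geq0$,
\[
e_1=\omega(0)=\sum_{k=1}^n\Bigl(\prod_{i\ne k}\frac{a_i}{a_i-a_k}\Bigr)
\omega(-p^Na_k).
\]
Insert this in \eqref{prod}, and use
$\prod_{N\ge0}E(p^Nx,p^Ny)^{-1}=\Pi(x+y)/(\Pi(x)\Pi(y))$. The result is
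$\phi_\infty(\ba)=\sum_kC_k\,\omega(-a_k)$. Now $\la s\ra^{R_\infty}$ multiplies
$\omega(-a_k)$ by $\la z\ra^{-a_k}$. The first entry of
$s^{a_k}H_\infty\omega(-a_k)$ is the formal solution of \eqref{ode} with leading
term $z^{-a_k}$, namely $z^{-a_k}$ times the series displayed in (5). \qed

\subsection{Local behavior around $z=1$ and the Gauss theorem}\label{sec:1}
We first evaluate the constants. This needs no hypothesis on $\ba$.

\begin{prop}\label{val}
For every $\ba\in\PP$, the number $\ell\phi_1(\ba)$ is the right side of
\eqref{sing}. If $n=2$, then $e_1^T\phi_1(\ba)$ is the right side of
\eqref{gauss}.
\end{prop}

\begin{proof}
By Proposition \ref{B},
$\ell_\ba B_1(\ba)^{-1}=(p\kappa(\ba))^{-1}\ell_{p\ba}$. So \eqref{prod} gives
\[
\ell_\ba\phi_1(\ba)=\lim_{N\to\infty}
\frac{p^{Nn}a_1\cdots a_n}{\prod_{k=0}^{N-1}p\kappa(p^k\ba)}
=a_1\cdots a_n\,\Pi(v)\prod_{i=1}^n\frac{\Pi(b_i)}{\Pi(a_i)}.
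\]
Let $n=2$. Since $B_1e_2=\kappa e_2$, the matrix $B_1$ is lower triangular, and
$e_1^TB_1=(D/\kappa)e_1^T$. Write $[x]=\Gamma_p(px)$. As $b_1=-\mu$,
\[
D=pg(\mu)=p\,\frac{[\mu+\alpha][\mu+\beta][-\mu]}{[\mu][\alpha][\beta]},\qquad
\kappa=p\,\frac{[\nu][-\mu]}{[\alpha][\beta]},\qquad
\frac D\kappa=\frac{[\mu+\alpha][\mu+\beta]}{[\mu][\nu]}.
\]
Applying $e_1^T$ to \eqref{prod} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Since $Y^2=vY$, the matrix $\la s\ra^{-Y}$ equals
$I+v^{-1}(\la s\ra^{-v}-1)Y$ if $v\ne0$, and $I-Y\log^\varpi s$ if $v=0$. If
$v\notin\Z$, it is bounded on $\C_p^\times$ and $H_1$ is free of $\LL$. If
$v\in\Z$, we use instead that $\log^\varpi$ is bounded on the multiplicative
group of a field of finite ramification index. In either case Lemma \ref{H}
gives
\[
\vec F_\ba=\la s\ra^{-Y}\phi_1(\ba)+O(s)\qquad(s\to0).
\]
We have $e_1^T\la s\ra^{-Y}=e_1^T$ and $\ell\la s\ra^{-Y}=\la s\ra^{-v}\ell$.
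Also, by \eqref{ode},
$(1-z)P(\theta)F_\ba=(P-Q)(\theta)F_\ba=\ell\vec F_\ba$. So $F_\ba$ tends to
$e_1^T\phi_1(\ba)$, and the left side of \eqref{sing} is $\ell\phi_1(\ba)$.
Proposition \ref{val} completes the proof.
\end{proof}

\begin{rem}\label{slip}
Since $\Gamma_p(1+x)=-\Gamma_p(x)$ for $x\in p\Z_p$, the value \eqref{gauss} is
\[
\prod_{k\ge1}\frac{\Gamma_p(1+p^k\mu)\,\Gamma_p(1+p^k\nu)}
{\Gamma_p(1+p^k\mu+p^k\alpha)\,\Gamma_p(1+p^k\mu+p^k\beta)}.
\]
This is the reciprocal of the product displayed in \cite[Theorem 1(4)]{F}. It
agrees with the quotient of associator gamma functions found in the proof there.
The inversion occurs in the final conversion to $\Gamma_p$.
\end{rem}

\subsection{Sharpness of the range}
Let $n=2$ and $\nu\notin\Z$. Write $\phi_1$ as the sum of
$\nu^{-1}(\ell\phi_1)e_2$ and a vector in $\ker Y$. The first entries of the
formal solutions attached to these two vectors are multiples of Kummer's
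solutions with exponents $1-\nu$ and $0$. Hence, with $s=1-z$,
\begin{equation}\label{conn}
F_\ba=k_1\,{}_2F_1(\alpha,\beta;\nu;s)
+k_2\,s\la s\ra^{-\nu}\,{}_2F_1(\gamma-\alpha,\gamma-\beta;2-\nu;s)
\end{equation}
on $\res1$. Here $k_1$ is the unit \eqref{gauss}, and
\[
k_2=\frac{\ell\phi_1}{\nu(\nu-1)}
=\frac{\alpha\beta}{\nu(\nu-1)}\cdot
\frac{\Pi(\nu)\Pi(\gamma-1)}{\Pi(\alpha)\Pi(\beta)}.
\]
So for an irreducible non-resonant equation, both series in \eqref{conn} and
both series in Theorem \ref{main}(5) occur with nonzero coefficients.

\begin{prop}\label{sharp}
Let $\alpha,\beta,\gamma\in\C_p$. Suppose that
$\alpha,\beta,\gamma-\alpha,\gamma-\beta$ are non-Liouville, and that none of
these four numbers, nor $\nu$, nor $\alpha-\beta$, is an integer. The four series
\begin{gather*}
{}_2F_1(\alpha,\beta;\nu;s),\qquad
{}_2F_1(\gamma-\alpha,\gamma-\beta;2-\nu;s),\\
{}_2F_1(\alpha,\alpha+1-\gamma;1+\alpha-\beta;s),\qquad
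{}_2F_1(\beta,\beta+1-\gamma;1+\beta-\alpha;s)
\end{gather*}
all converge on $|s|<1$ if and only if $\alpha,\beta,\gamma\in\Z_p$ and both
$\nu$ and $\alpha-\beta$ are non-Liouville. In that case, if
$\gamma\notin\Z_{\le0}$, the series $f_\ba$ converges on $|z|<1$ if and only if
$\liminf|\gamma+m|^{1/m}\ge1$.
\end{prop}

\begin{proof}
Let $d(x)$ be the distance from $x\in\C_p$ to $\Z_p$. Using the real Haar
measure of mass $1$, put
\[
\delta(x)=\int_{\Z_p}\ln\max(1,d(x)/|y|)\,dy.
\]
This is a strictly increasing function of $d(x)$. So it vanishes exactly on
$\Z_p$, and $\delta(x\pm y)\le\max(\delta(x),\delta(y))$.

If $x\notin\Z_p$, then $y\mapsto|x+y|$ is locally constant on $\Z_p$, and
equidistribution of the integers gives $|(x)_m/m!|^{1/m}\to e^{\delta(x)}$. If
$x\in\Z_p\setminus\Z_{\le0}$, then by \eqref{poch} this sequence is at most $1$,
and it tends to $1$ exactly when $\liminf|x+m|^{1/m}\ge1$.

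Put $\alpha'=\gamma-\alpha$ and $\beta'=\gamma-\beta$. Convergence of the four
series forces
\begin{align*}
\delta(\nu)&\ge\max\bigl(\delta(\alpha)+\delta(\beta),\
\delta(\alpha')+\delta(\beta')\bigr),\\
\delta(\alpha-\beta)&\ge\max\bigl(\delta(\alpha)+\delta(\alpha'),\
\delta(\beta)+\delta(\beta')\bigr).
\end{align*}
We have $\nu-1=\alpha-\beta'=\beta-\alpha'$ and $\alpha-\beta=\beta'-\alpha'$.
By symmetry we may assume that $\delta$ is largest at $\alpha$ among
$\alpha,\beta,\alpha',\beta'$. Then both left sides are at most
$\delta(\alpha)$, so $\delta(\beta)=\delta(\alpha')=0$. This gives
$\delta(\nu)=0$, and hence $\delta(\alpha)=0$. So $\alpha,\beta,\gamma\in\Z_p$.
For such parameters, the criterion from \eqref{poch}, applied to each lower
parameter, gives all the remaining assertions.
\end{proof}

\begin{rem}\label{pole}
Let $\ba$ tend to a point where $\nu$ is a nonzero integer and
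$\alpha,\beta,\gamma-\alpha,\gamma-\beta\notin\Z$. If the limiting value of
$\nu$ is negative, the first term of \eqref{conn} acquires a pole in one of its
coefficients. If it is positive, the second term does. There is no cancellation,
because $\la s\ra^{-\nu}$ is not constant in the limit. So the expansion at $1$
cannot be specialized term by term at such a point, for example at
$(\frac12,\frac12,1)$. This is why Definition \ref{def} includes a normalization
in the resonant case. The vector $\phi_1$, and with it the Gauss value, is
continuous on all of $\PP$ and does not depend on that normalization.
\end{rem}

\end{document}
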